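\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\rc}{\mathfrak{r}_{2,c}}
\newcommand{\rn}{\mathfrak{r}_{2,n}}
\newcommand{\lie}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Unimodular integrable LCK Lie algebras]{A short proof of the characterization of unimodular integrable LCK Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the characterization of unimodular integrable LCK Lie algebras due to Cappelletti-Montano, De Nicola and Yudin. The Kähler ideal is shown to be abelian by evaluating one commutator identity on its Lie bracket, without using Hano's theorems.
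\end{abstract}

\maketitle

\section{Introduction}
A Hermitian manifold $(M,J,g)$ of dimension $2n+2\ge 4$ is called locally conformal Kähler (LCK) when its fundamental form satisfies
\[
d\Omega=\theta\wedge\Omega
\]
for a closed $1$-form $\theta$, the Lee form (see \cite{DrOr} for the general theory). In \cite{CDY}, Cappelletti-Montano, De Nicola and Yudin introduced the \emph{integrable} LCK manifolds, on which the anti-Lee form $\eta=-\theta\circ J$ has no zeros and defines a foliation. Compact examples occur among the metrics of Tricerri on Inoue surfaces \cite{tri82}. Related invariant LCK structures were described in \cite{andrada} for almost abelian Lie algebras and in \cite{kanda} for a class of meta-abelian ones. In the integrable case solvability is not assumed, and has to be proved.

The main theorem of \cite{CDY}, Theorem~5.4 there, characterizes the unimodular integrable LCK Lie algebras of dimension $2n+2$. They are exactly the semidirect products
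\[
\langle U,V\rangle\ltimes\h,\qquad [U,V]=nV,
\]
where $U$ and $V$ are the Lee and anti-Lee vectors, $\h$ is an \emph{abelian} Kähler Lie algebra, and the operators $u=\ad_U|_\h$, $v=\ad_V|_\h$ satisfy the linear relations \eqref{conditions} below. The difficult point is that $\h$ is abelian. The proof in \cite{CDY}, the only one we know of, takes three steps. A theorem of Hano \cite{hano} on unimodular Kähler Lie algebras shows that the whole algebra $\g$ is solvable. A computation of several pages gives $[\g,\g]=U^\perp$, so that $\h$ is nilpotent. Finally, a second theorem of Hano shows that $\h$ is abelian.

We replace all three steps by the following argument. In any integrable LCK Lie algebra one has $[U,V]=cV$ for some $c\in\R$, and the Jacobi identity for the three operators $u$, $v$, $J$ reads
\[
[u,u^*]+[v,v^*]=c\,(u+u^*+\id).
\]
Let both sides act on the Lie bracket $\mu$ of $\h$. As $u$ and $v$ are derivations, the scalar product with $\mu$ gives
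\[
|u^*\cdot\mu|^2+|v^*\cdot\mu|^2=-c\,|\mu|^2 .
\]
Thus $\h$ is abelian whenever $c>0$. This is more than is needed, since unimodularity forces $c=n$.

The decomposition of $\g$ and the relations \eqref{conditions} are due to \cite{CDY}, and we reprove them. Letting $[A,A^*]$ act on a Lie bracket is a familiar device in the moment map approach to solvmanifolds; see Lauret \cite{lau03} and \cite[Section~4]{lau11}, where it shows that the adjoint of a normal derivation is a derivation. Pairs such as $(u+\frac12\id,v)$ appear as symplectic representations in the theory of homogeneous Kähler manifolds \cite{GPV}, and we claim no novelty for their linear algebra. Our contribution is to notice that, in the LCK setting, these ingredients force $\mu=0$. No result of the papers just cited is used in the proof.

Section~2 fixes the conventions. In Section~3 we obtain from Cartan's formula the other principal result of \cite{CDY}, the expressions for $d\eta$ and $[U,V]$ on an integrable LCK manifold. Section~4 contains the argument above, and Section~5 the characterization. In the last section we recover, in a few lines, the description of $[\g,\g]$ given in \cite{CDY}.

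\section{Preliminaries}
We keep the sign conventions of \cite{CDY}. Let $(M^{2n+2},J,g)$, $n\ge1$, be an LCK manifold, with $\Omega(X,Y)=g(X,JY)$. Write $U$ and $V=JU$ for the vector fields dual to $\theta$ and $\eta$. Since $i_{JX}\Omega=g(X,\cdot)$ for every $X$, we have
\[
i_V\Omega=\theta,\qquad i_U\Omega=-\eta .
\]
The next two facts are standard.

\begin{proposition}\label{standard}
On an LCK manifold, $d\eta(JX,JY)=d\eta(X,Y)$ and $\lie_V\Omega=0$.
\end{proposition}
\begin{proof}
Locally $\theta=d\varphi$, so $d\eta=2i\partial\bar\partial\varphi$ has type $(1,1)$. By Cartan's formula, $\lie_V\Omega=d\theta+i_V(\theta\wedge\Omega)=\theta(V)\Omega-\theta\wedge\theta=0$.
\end{proof}

Now let $\h$ be a Euclidean vector space, and write $A^*$ for the adjoint of $A\in\End(\h)$. The Lie algebra $\End(\h)$ has a natural representation on the space $\h^*\otimes\h^*\otimes\h$ of bilinear maps $\mu\colon\h\times\h\to\h$, namely
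\[
(A\cdot\mu)(X,Y)=A\mu(X,Y)-\mu(AX,Y)-\mu(X,AY).
\]
Thus $A\cdot\mu=0$ says that $A$ is a derivation of $\mu$. For the tensor product metric we have
\begin{equation}\label{action}
\id\cdot\mu=-\mu,\qquad
\langle A\cdot\mu,\mu'\rangle=\langle\mu,A^*\cdot\mu'\rangle .
\end{equation}
The second formula holds because, once $\h^*$ is identified with $\h$, the operator $A$ acts on the three factors by $-A^*$, $-A^*$ and $A$.

\section{Integrable LCK manifolds}
\begin{definition}
An LCK manifold is \emph{integrable} if $\eta$ has no zeros and $\eta\wedge d\eta=0$.
\end{definition}

The following is \cite[Theorem~3.4]{CDY}. Differentiating $\eta\wedge\Omega^n$ is a common step in LCK geometry (compare \cite[Lemma~2.1]{GO}), and here it removes the need for computations in a frame.

\begin{theorem}\label{deta}
On an integrable LCK manifold $M^{2n+2}$ one has
\[
d\eta=\Big(n+\frac{\delta\theta}{|\theta|^2}\Big)\,\eta\wedge\theta,
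\qquad
[U,V]=\big(\delta\theta+n|\theta|^2\big)V+J\grad|\theta|^2 .
\]
\end{theorem}
\begin{proof}
Apply $J$ to all arguments of $\eta\wedge d\eta=0$. By Proposition~\ref{standard} the result is $\theta\wedge d\eta=0$. As $\eta$ and $\theta$ are pointwise independent, $d\eta=f\,\eta\wedge\theta$ for some function $f$. Consequently
\[
d(\eta\wedge\Omega^n)=(n-f)\,\theta\wedge\eta\wedge\Omega^n .
\]
The form $\nu=\Omega^{n+1}$ is a constant multiple of the Riemannian volume form, and $i_U\nu=-(n+1)\,\eta\wedge\Omega^n$. Hence
\[
-(\delta\theta)\,\nu=\lie_U\nu=d\,i_U\nu=(n-f)\,\theta\wedge i_U\nu=(n-f)\,|\theta|^2\,\nu ,
\]
which gives the first formula. Next, $\lie_V\Omega=0$ implies
\[
i_{[U,V]}\Omega=-\lie_V(i_U\Omega)=\lie_V\eta=d|\theta|^2+f|\theta|^2\,\theta .
\]
Since $i_{JX}\Omega=g(X,\cdot)$, this is the second formula.
\end{proof}

\section{Integrable LCK Lie algebras}
An \emph{integrable LCK Lie algebra} is the Lie algebra $\g$, of dimension $2n+2\ge4$, of a Lie group with a left-invariant integrable LCK structure. As in \cite{CDY}, the metric is always rescaled so that $|\theta|=1$.

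For $c\in\R$, let $\rc$ be the Lie algebra with orthonormal basis $U$, $V=JU$ and bracket $[U,V]=cV$. Suppose that $\h$ is an almost Hermitian Lie algebra with derivations $u$, $v$ such that $[u,v]=cv$. We write $\rc\ltimes_{u,v}\h$ for the semidirect product in which $U$ and $V$ act by $u$ and $v$, with the product metric and the product almost complex structure.

\begin{proposition}\label{split}
Every integrable LCK Lie algebra $\g$ has the form $\rc\ltimes_{u,v}\h$, where $U$, $V$ are its Lee and anti-Lee vectors, $\h=\langle U,V\rangle^\perp$ and $c=n+\tr\ad_U$.
\end{proposition}
\begin{proof}
An invariant volume form satisfies $\lie_U\nu=-(\tr\ad_U)\nu$, so $\delta\theta=\tr\ad_U$. Theorem~\ref{deta} then gives $[U,V]=cV$ and $d\eta=c\,\eta\wedge\theta$. For $X\in\g$ and $Y\in\h$ we get $\theta([X,Y])=-d\theta(X,Y)=0$ and $\eta([X,Y])=-d\eta(X,Y)=0$. Thus the $J$-invariant subspace $\h$ is an ideal, and we take $u=\ad_U|_\h$, $v=\ad_V|_\h$.
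\end{proof}

We now express the LCK condition in terms of $u$ and $v$, following \cite[Proposition~5.2]{CDY}.

\begin{proposition}\label{cond}
The algebra $\g=\rc\ltimes_{u,v}\h$ is integrable LCK with Lee form $\theta=g(U,\cdot)$ if and only if $\h$ is Kähler and
\begin{equation}\label{conditions}
[v+uJ,J]=0,\qquad v^*J+Jv=0,\qquad J+u^*J+Ju=0 .
\end{equation}
\end{proposition}
\begin{proof}
The form $\theta$ vanishes on $[\g,\g]$ and $\ker\eta=\langle U\rangle\oplus\h$ is a subalgebra. So $d\theta=0$ and $\eta\wedge d\eta=0$ always hold. It remains to see when the Nijenhuis tensor $N_J$ and the form $\Phi=d\Omega-\theta\wedge\Omega$ vanish. Their restrictions to $\h$ vanish exactly when $\h$ is Kähler.

Let $X,Y\in\h$. We have $N_J(U,V)=0$, $N_J(V,X)=-JN_J(U,X)$ and
\[
N_J(U,X)=(vJ-Jv-JuJ-u)X=[v+uJ,J]X .
\]
This accounts for the first relation. Since $\h$ is an ideal and is $\Omega$-orthogonal to the subalgebra $\rc$, we have $\Phi(U,V,X)=0$ and
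\begin{align*}
-\Phi(V,X,Y)&=\Omega(vX,Y)+\Omega(X,vY)=g\big(X,(v^*J+Jv)Y\big),\\
-\Phi(U,X,Y)&=\Omega(uX,Y)+\Omega(X,uY)+\Omega(X,Y)=g\big(X,(u^*J+Ju+J)Y\big).
\end{align*}
This accounts for the other two.
\end{proof}

The next identity is the key to the proof.

\begin{proposition}\label{key}
If $[u,v]=cv$ and \eqref{conditions} holds, then
\begin{equation}\label{identity}
[u,u^*]+[v,v^*]=c\,(u+u^*+\id).
\end{equation}
\end{proposition}
\begin{proof}
The relations \eqref{conditions} say that $[v,J]=u+JuJ$, $v^*=JvJ$ and $u^*=JuJ-\id$. Multiplying the first of these by $J$ on the right gives $-v-JvJ=[u,J]$. Hence
\begin{equation}\label{commutators}
[v,J]=u+u^*+\id,\qquad [u,J]=-v-v^* .
\end{equation}
By the Jacobi identity,
\[
c\,[v,J]=[[u,v],J]=[u,[v,J]]-[v,[u,J]]=[u,u^*]+[v,v^*].\qedhere
\]
\end{proof}

\begin{theorem}\label{abelian}
Let $\g$ be an integrable LCK Lie algebra with $[U,V]=cV$ and $c>0$. Then the ideal $\h=\langle U,V\rangle^\perp$ is abelian, and so $\g$ is solvable. In particular, this holds if $\g$ is unimodular.
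\end{theorem}
\begin{proof}
By Propositions~\ref{split}--\ref{key}, the derivations $u$ and $v$ satisfy \eqref{identity}. Let $\mu$ be the Lie bracket of $\h$, so that $u\cdot\mu=v\cdot\mu=0$. From \eqref{action} we obtain
\[
\langle[u,u^*]\cdot\mu,\mu\rangle=|u^*\cdot\mu|^2-|u\cdot\mu|^2=|u^*\cdot\mu|^2,
\]
and likewise for $v$, while
\[
\langle(u+u^*+\id)\cdot\mu,\mu\rangle=2\langle u\cdot\mu,\mu\rangle-|\mu|^2=-|\mu|^2 .
\]
Therefore \eqref{identity} yields
\[
|u^*\cdot\mu|^2+|v^*\cdot\mu|^2=-c\,|\mu|^2 .
\]
As $c>0$, we conclude that $\mu=0$. The quotient $\g/\h\cong\rc$ is solvable, hence so is $\g$. If $\g$ is unimodular, then $c=n>0$ by Proposition~\ref{split}.
\end{proof}

\section{Characterization of the unimodular algebras}
Let $A_{n,c}$ be the class of triples $(\h,u,v)$ in which $\h$ is an abelian Kähler Lie algebra of dimension $2n$, that is, a Hermitian vector space, and $u,v\in\End(\h)$ satisfy $[u,v]=cv$ and \eqref{conditions}. We can now prove \cite[Theorem~5.4]{CDY}.

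\begin{theorem}\label{main}
Up to isomorphism, the unimodular integrable LCK Lie algebras of dimension $2n+2$ are exactly the algebras $\rn\ltimes_{u,v}\h$ with $(\h,u,v)\in A_{n,n}$.
\end{theorem}
\begin{proof}
Let $\g$ be a unimodular integrable LCK Lie algebra. By Proposition~\ref{split} it equals $\rn\ltimes_{u,v}\h$. The relations \eqref{conditions} hold by Proposition~\ref{cond}, and $\h$ is abelian by Theorem~\ref{abelian}.

Conversely, let $(\h,u,v)\in A_{n,n}$. Then $\g=\rn\ltimes_{u,v}\h$ is integrable LCK by Proposition~\ref{cond}, and $\tr\ad_U=c-n=0$ by Proposition~\ref{split}. The operator $\ad_V=\frac1n[\ad_U,\ad_V]$ is traceless. So is $\ad_X$ for $X\in\h$, because its square is zero. Hence $\g$ is unimodular.
\end{proof}

\begin{remark}
In the statements of \cite[Section~5]{CDY} the first relation of \eqref{conditions} is printed as $[v+Ju,J]=0$. This is a misprint: the proof given there leads to $[v+uJ,J]=0$, and the examples there satisfy the latter relation.
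\end{remark}

\section{Final remarks}
Some restriction on $c$ is necessary in Theorem~\ref{abelian}, since \cite[Section~5]{CDY} contains an example with $c=-1$ and $\h$ nonabelian.

We did not need the description of the derived algebra in \cite[Theorem~4.4]{CDY}. It too follows quickly from \eqref{identity}, over the whole range of $c$ considered there.

\begin{theorem}
Let $\g$ be an integrable LCK Lie algebra with $[U,V]=cV$, where $c>-1$ and $c\ne0$. Then $[\g,\g]=U^\perp$.
\end{theorem}
\begin{proof}
We have $V\in[\g,\g]\subset U^\perp$, so it suffices to show that a vector $X\in\h$ orthogonal to $[\g,\g]$ is zero. Such a vector satisfies $u^*X=v^*X=0$, and in particular $g(uX,X)=0$. Applying \eqref{identity} to $X$ and taking the scalar product with $X$, we find
\[
|uX|^2+|vX|^2=-c\,|X|^2 .
\]
Moreover $vJX=-Jv^*X=0$, so the first formula in \eqref{commutators} gives $-JvX=uX+X$. Thus $|vX|^2=|uX|^2+|X|^2$. It follows that $2|uX|^2+(1+c)|X|^2=0$, whence $X=0$.
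\end{proof}

\end{document}
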